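# Proof and limits of universality of transmission micro-symmetry relations in a four-probe quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the micro-symmetry between reflection and transmission probabilities that Lei, Zhu and Guo found numerically in a four-probe quantum dot containing an antidot. For a four-fold symmetric dot of any shape, we derive it from unitarity, with an explicit error whose leading coefficient is optimal. For any number of channels and no spatial symmetry, we give a necessary and sufficient condition for it, in a form that relates many-electron probabilities. We then prove it from the Schrödinger equation for large hard-wall junctions with smooth constrictions and congruent exits. If the exits differ, the micro-symmetry can be violated by an amount arbitrarily close to one while the Hall plateau stays quantized.

## I. Introduction

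In ballistic transport, resistances are determined by the transmission coefficients between probes [1]. These usually depend on the shape of the conductor, and the probabilities for individual channels are more sensitive still. Relations between them that survive changes of shape therefore call for an explanation.

Lei, Zhu and Guo [2] found such relations in a square four-probe dot with a central antidot, in the crossover between the quantum Hall and Aharonov–Bohm regimes. They supported them by a topological argument about transmission patterns. Lei and Guo [3] found the same relations numerically for a circular dot and for displaced antidots, and concluded that they are universal. They left two problems open: to prove the relations, and to find their form for more than two channels.

Several earlier ideas bear on these problems. The description of Hall plateaus by edge channels passing through barriers and contacts is due to Büttiker [1] and is reviewed in Ref. [4]. Adiabatic constrictions were treated by Glazman *et al.* [5]. The closest rigorous result we know is that of Buchendorfer and Graf [6], who showed that a single smooth bend does not mix edge channels in the high-field limit. That unitarity and locality force an integer flow is the basis of Kitaev's index [7,8], and the integer in Theorem 2 below is a finite, approximate version of it. These works do not treat the micro-symmetry.

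Here we solve both problems and determine how far the universality extends. Theorems 1 and 2 hold at any sample size and bound the errors by the probability of scattering against the direction of the edge states. Theorem 4 shows that this probability vanishes faster than any power of the size for a wide class of junctions. Theorem 5 shows that unrestricted universality is false. All results are analytical.

Section II reviews the micro-symmetry and formulates its many-channel version. Section III contains the theorems and proofs, and Section IV is a summary.

## II. The micro-symmetry

Consider $p\ge3$ probes, numbered cyclically, with $N$ channels each. The unitary scattering matrix has $N\times N$ blocks $s_{mn}$. We write
$$T_{ij,mn}=|(s_{mn})_{ij}|^2,\qquad T_{mn}=\sum_{ij}T_{ij,mn},\qquad r_n=s_{nn},\qquad t_n=s_{n+1,n}.$$
For $p=4$ and $N=2$, put $\bar\imath=3-i$. Reference [3] reports that the following hold approximately in the crossover regime.

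1. The micro-symmetry:
$$T_{ij,11}=T_{\bar\imath\bar\jmath,21},\qquad T_{ij,31}=T_{\bar\imath\bar\jmath,41}.\tag{1}$$
2. The values below, which were expected there to be system dependent:
$$T_{11}=T_{21}=1,\qquad T_{31}=T_{41}=0.\tag{2}$$
3. A Hall plateau $R_H=h/e^2$, although neither channel is perfectly transmitted.

Our small parameter is the *leak*
$$\lambda=\max_n\ \max\Big\{\sum_{m\ne n,n+1}T_{mn},\ \sum_{m\ne n,n-1}T_{nm}\Big\}.$$
For a four-fold symmetric dot, $\lambda=T_{31}+T_{41}$. The second group of relations in (1) always holds to within $\lambda$, so only the first needs proof.

For sets $I,J$ of $M$ channels, with complements $I^c,J^c$, define
$$\mathcal T_n(I,J)=|\det (t_n)_{IJ}|^2,\qquad \mathcal R_n(I,J)=|\det (r_n)_{I^cJ^c}|^2 .$$
The first is the probability that $M$ electrons entering in channels $J$ are all transmitted into channels $I$ [9]. The second is the probability that $N-M$ electrons entering in $J^c$ are all reflected into $I^c$. The many-channel micro-symmetry is $\mathcal T_n=\mathcal R_n$. For $N=2$, $M=1$ it is the first group in (1). We measure its failure by
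$$\delta_n=\big\|\sqrt{\mathcal T_n}-\sqrt{\mathcal R_n}\,\big\| ,$$
where square roots are taken entrywise. For arrays and matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm. The standard matrix results used below are in Ref. [10].

## III. Universality of the micro-symmetry

### A. Four-fold symmetric junction

**Theorem 1.** *For every four-fold symmetric junction with $N=2$,*
$$|T_{ij,11}-T_{\bar\imath\bar\jmath,21}|\le\sqrt{\lambda/2+2\lambda^2}+\lambda+\tfrac12|T_{11}-T_{21}| .\tag{3}$$

Thus (2) implies (1) exactly, whatever the shape, field or disorder.

*Proof.* With suitable phases, $s_{mn}$ depends only on $m-n$. Call the blocks $r,t,a,b$ for $m-n=0,1,2,3$, so that $\|a\|^2+\|b\|^2=\lambda$.

We first bound $x=\|r^\dagger t\|$. Orthogonality of adjacent block columns gives $r^\dagger t=-t^\dagger a-b^\dagger r-a^\dagger b$. Multiply by $t^\dagger r$, take the trace and use Cauchy–Schwarz:
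$$x^2\le\sqrt\lambda\,\big(\|t^\dagger rt^\dagger\|^2+\|rt^\dagger r\|^2\big)^{1/2}+x\lambda/2 .\tag{4}$$
Let $\rho_i$ be the eigenvalues of $r^\dagger r$ in decreasing order, and $\tau_i$ those of $t^\dagger t$ in increasing order. We have $r^\dagger r+t^\dagger t\le1$ and $rr^\dagger+tt^\dagger\le1$. Hence $l_i=1-\rho_i-\tau_i\ge0$, with $\sum l_i=\lambda$, and the bracket in (4) is at most
$$\sum_i\big[\rho_i(1-\rho_i)^2+\tau_i(1-\tau_i)^2\big]=\sum_i\big[\rho_i\tau_i(1+3l_i)+l_i^2(1-l_i)\big].$$
The trace inequality for positive matrices gives $\sum\rho_i\tau_i\le\mathrm{Tr}(rr^\dagger tt^\dagger)=x^2$. If $x^2\ge\lambda$, the bracket is therefore at most $x^2(1+4\lambda)$. In either case
$$x\le x_0:=\sqrt{\lambda+4\lambda^2}+\lambda/2 .$$
Transposing all blocks gives $\|rt^\dagger\|\le x_0$ as well.

Now set $\tilde t_{ij}=\sum_{kl}\epsilon_{ik}\epsilon_{jl}\overline{t_{kl}}$, with $\epsilon$ the antisymmetric symbol, and
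$$\Delta_{ij}=|r_{ij}|^2-|\tilde t_{ij}|^2=T_{ij,11}-T_{\bar\imath\bar\jmath,21}.$$
The identity $\epsilon_{ik}\epsilon_{i'k'}=\delta_{ii'}\delta_{kk'}-\delta_{ik'}\delta_{ki'}$ gives
$$T_{11}T_{21}-|\mathrm{Tr}\,\tilde t^\dagger r|^2=\|r^\dagger t\|^2+\|rt^\dagger\|^2-|\mathrm{Tr}\,r^\dagger t|^2\le2x_0^2 .$$
Write $\Sigma=T_{11}-T_{21}$. For a suitable phase $\omega$,
$$\Big(\sum_{kl}|\Delta_{kl}|\Big)^2\le\|r-\omega\tilde t\|^2\|r+\omega\tilde t\|^2=(T_{11}+T_{21})^2-4|\mathrm{Tr}\,\tilde t^\dagger r|^2\le\Sigma^2+8x_0^2 .$$
Finally,
$$4\Delta_{ij}=\sum_{kl}\big[1+(-1)^{i+k}+(-1)^{j+l}+(-1)^{i+j+k+l}\big]\Delta_{kl}.$$
The first of the four sums is $\Sigma$. Up to sign, the second is the difference of the diagonal entries of $aa^\dagger+bb^\dagger$, and the third is that for $a^\dagger a+b^\dagger b$. Each is at most $\lambda$ in modulus. The fourth is at most $|\Sigma|+2\sqrt2\,x_0$. Adding these bounds gives (3). ∎

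### B. Asymmetric junction and many channels

In this subsection, the constants in $O(\cdot)$ depend only on $N$.

**Theorem 2.** *Let $\lambda<1/21$. There is an integer $M$, the same for all $n$, with*
$$|T_{n+1,n}-M|\le10\lambda .$$
*Let $P_n$ and $P'_{n+1}$ be the spectral projections of $t_n^\dagger t_n$ and $t_nt_n^\dagger$ onto eigenvalues above $1/2$. Define probability distributions on sets of $M$ channels by*
$$\pi_n(J)=\det(P_n)_{JJ},\qquad\pi'_n(I)=\det(P'_n)_{II}.$$
*Then*
$$\big\|\sqrt{\mathcal T_n}-\sqrt{\pi'_{n+1}\otimes\pi_n}\,\big\|\le\sqrt{M\,T_{n,n+1}}+O(\lambda),\tag{5}$$
$$\big\|\sqrt{\mathcal R_n}-\sqrt{\pi'_{n}\otimes\pi_n}\,\big\|\le\sqrt{(N-M)\,T_{n+1,n-1}}+O(\lambda).\tag{6}$$

Since $\sum_J\pi_n(J)=1$, it follows that
$$\delta_n=\big\|\sqrt{\pi'_{n+1}}-\sqrt{\pi'_n}\,\big\|+O(\sqrt\lambda).\tag{7}$$
At zero leak, therefore, the micro-symmetry holds *if and only if* the electrons transmitted into probes $n$ and $n+1$ are distributed over the channels in the same way. For a four-fold symmetric dot this is automatic, and
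$$\delta_n\le\sqrt{MT_{41}}+\sqrt{(N-M)T_{31}}+O(\lambda)\le\sqrt{N\lambda}+O(\lambda).\tag{8}$$
In the values (2), only the integer $M$ depends on the system. For $p=4$ and $M\ge1$, Büttiker's formula gives $|R_H|=(h/Me^2)[1+O(\lambda)]$.

*Proof.* Orthogonality of block rows $n$ and $n+1$ reads
$$r_nt_n^\dagger+s_{n,n+1}r_{n+1}^\dagger+\sum_{m\ne n,n+1}s_{nm}s_{n+1,m}^\dagger=0.\tag{9}$$
The second term and the sum each have norm at most $\sqrt\lambda$, so $\|r_nt_n^\dagger\|^2\le4\lambda$.

We also have $1-t_n^\dagger t_n=r_n^\dagger r_n+\Lambda_n$, with $\Lambda_n\ge0$ and $\mathrm{Tr}\,\Lambda_n\le\lambda$. The eigenvalues of $t_n^\dagger t_n$ therefore satisfy $\sum\tau_i(1-\tau_i)\le5\lambda$, and so
$$\sum_i\min(\tau_i,1-\tau_i)\le10\lambda .$$
Thus $T_{n+1,n}$ is within $10\lambda$ of the rank of $P_n$. Current conservation gives $|T_{n+1,n}-T_{n,n-1}|\le\lambda$. Consecutive ranks differ by at most $21\lambda<1$, so all are equal to one integer $M$.

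Put $Q_n=1-P_n$ and $Q'_n=1-P'_n$. Unitarity gives $r_n^\dagger r_n=Q_n+O(\lambda)$ and $r_nr_n^\dagger=Q'_n+O(\lambda)$. Hence $Q'_nr_n=r_nQ_n+O(\lambda)$, and
$$t_n=\hat t+X+O(\lambda),\qquad r_n=\hat r+Y+O(\lambda).$$
Here $\hat t$ is a partial isometry from the range of $P_n$ onto that of $P'_{n+1}$, and $\hat r$ is one from the range of $Q_n$ onto that of $Q'_n$. The blocks $X=Q'_{n+1}t_nQ_n$ and $Y=P'_nr_nP_n$ are $O(\sqrt\lambda)$.

The sum in (9) equals $t_{n-1}s_{n+1,n-1}^\dagger+O(\lambda)$. Multiply (9) by $Q'_n$ on the left and $Q'_{n+1}$ on the right, and use $Q'_nt_{n-1}=O(\sqrt\lambda)$. This gives
$$\|X\|\le\sqrt{T_{n,n+1}}+O(\lambda).$$
Using $P'_n$ and $P'_{n+1}$ instead, together with $r_{n+1}^\dagger P'_{n+1}=O(\sqrt\lambda)$, gives
$$\|Y\|\le\sqrt{T_{n+1,n-1}}+O(\lambda).$$

The array of $M\times M$ minors is the exterior power $\wedge^M$. The singular values of $\hat t+X$ are $M$ ones together with those of $X$, so
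$$\|\wedge^M t_n-\wedge^M\hat t\,\|\le\sqrt M\,\|X\|+O(\lambda).$$
Since $\hat t$ is a partial isometry of rank $M$, we have $|\det\hat t_{IJ}|^2=\pi'_{n+1}(I)\pi_n(J)$. This proves (5).

The same argument applies to $\wedge^{N-M}r_n$. Jacobi's theorem, that complementary minors of a unitary matrix have equal modulus, gives $\det(Q_n)_{J^cJ^c}=\pi_n(J)$ and $\det(Q'_n)_{I^cI^c}=\pi'_n(I)$. This proves (6). ∎

**Optimality.** The leading terms of (3) and (8) cannot be improved for unitary matrices with four-fold symmetry. Let $1\le M<N$, let $P=1-Q$ project on the first $M$ channels, and let $\mathsf O$ be real orthogonal with no vanishing $M\times M$ minor. For small $\alpha,\beta>0$, define the blocks by
$$r+tz+az^2+bz^3=\mathsf O\big[zPe^{\beta(z-1/z)}+Qe^{\alpha(z-1/z)}\big]\mathsf O^T,\qquad z^4=1 .$$
The right side is unitary, so the scattering matrix is too. To leading order,
$$t=\mathsf O(P+\alpha Q)\mathsf O^T,\quad r=\mathsf O(Q-\beta P)\mathsf O^T,\quad T_{31}=M\beta^2,\quad T_{41}=(N-M)\alpha^2 .$$
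By Cauchy–Binet, to first order,
$$\det t_{IJ}=\sum_Z\det \mathsf O_{IZ}\det \mathsf O_{JZ}\,\alpha^{d(Z)},$$
where $d(Z)$ counts the elements of $Z$ exceeding $M$. By Jacobi's theorem, $\pm\det r_{I^cJ^c}$ is the same sum with $-\beta$ in place of $\alpha$.

The arrays multiplying different $Z$ are orthonormal, and $M(N-M)$ sets have $d(Z)=1$. Hence $\delta_n\sim(\alpha+\beta)\sqrt{M(N-M)}$, which is $\sqrt{N\lambda}$ when $\alpha/\beta=M/(N-M)$. For $N=2$, a rotation by $45^\circ$ with $\alpha=\beta$ gives $|\Delta_{ij}|\sim\sqrt{\lambda/2}$ and $\Sigma=O(\lambda)$.

Beyond two channels, many-electron probabilities cannot be avoided.

**Proposition 3.** *Let $N\ge3$ and $1\le M<N$. Suppose a linear relation among the $T_{ij,11}$ and $T_{ij,21}$ holds for all four-fold symmetric unitary matrices with $\lambda=0$ and $T_{21}=M$. Then it follows from the row and column sum rules and $T_{11}=N-M$.*

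*Proof.* Suppose $\sum(c_{ij}|t_{ij}|^2+d_{ij}|r_{ij}|^2)$ is constant on this class. By interchanging $r$ and $t$ if necessary, assume $M\ge2$. Any permutation matrix yields a member of the class if $M$ of its ones are assigned to $t$ and the rest to $r$.

Exchanging the columns of two ones of $t$ gives $c_{ij}+c_{kl}=c_{il}+c_{kj}$. So $c_{ij}=\alpha_i+\beta_j$, and subtracting sum rules makes $c=0$. Moving a single one of $r$ along its row or column then shows that $d_{ij}$ is constant. ∎

### C. Hard-wall junction

We now derive the small leak and the condition in (7) from the Schrödinger equation. Lengths are in units of the magnetic length and energies in units of $\hbar\omega_c/2$. The Hamiltonian is
$$H=\Pi^2+V,\qquad\Pi=-i\nabla-\mathbf A,\qquad\nabla\times\mathbf A=1,$$
with Dirichlet walls. The energy $E$ ranges over a compact interval $\mathcal E\subset(2N-1,2N+1)$.

In a straight strip $0<y<w$, the bands $\varepsilon_j(k,w)$ are the eigenvalues of
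$$h(k,w)=-\partial_y^2+(k+y)^2 .$$
They are symmetric about $k=-w/2$, and $\partial_k\varepsilon_j>0$ for $k>-w/2$ [11]. The band minimum $\theta_j(w)$ decreases to $2j-1$ as $w\to\infty$. In the half-plane, $\varepsilon_j$ increases from $2j-1$ to infinity with positive derivative [12]. We say that $w$ *carries $M$ modes* if $\mathcal E\subset(\theta_M(w),\theta_{M+1}(w))$.

We consider samples of size $L\to\infty$, bounded by an antidot $\Gamma_0$ and piecewise smooth walls $\Gamma_1,\dots,\Gamma_p$. Outside a disc of radius $CL$, the sample consists of $p$ straight leads of width $L$. All curves are oriented with the sample on their left. The wall $\Gamma_n$ runs from lead $n$ to lead $n+1$ and consists of an *entrance*, a middle arc $\gamma_n$, and an *exit*. With constants independent of $L$, we assume the following.

- **(A)** On each curve, the arc length between two points is at most $C$ times their distance. Different walls are at least $cL$ apart. Entrances and exits are at least $cL$ from $\Gamma_0$.
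- **(B)** The curves $\Gamma_0$ and $\gamma_n$ have lengths between $cL$ and $CL$. Their curvatures obey $|\partial_s^m\kappa|\le C_mL^{-1-m}$ for all $m\ge0$.
- **(C)** The distance $d_n$ from $\gamma_n$ to $\Gamma_0$ is independent of $L$ and carries $M$ modes, where $1\le M\le N$.
- **(D)** We have $|V|\le C$, and $V$ is supported inside the disc, within distance $C$ of the entrances and exits.

Entrances and exits may have corners, roughness and strong disorder. No symmetry is assumed. We call two exits *congruent* if a rotation and translation maps one onto the other, together with the nearby potential and a final piece of the middle arc of length $cL$.

**Theorem 4.** *For every $q>0$, the following hold outside a set of energies of measure $O(L^{-q})$.*

*(a) $\lambda=O(L^{-q})$ and $T_{n+1,n}=M+O(L^{-q})$. For $p=4$, the Hall resistance is $h/Me^2$ in magnitude, to the same accuracy.*

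*(b) If the exits leading into probes $n$ and $n+1$ are congruent, then $\delta_n=O(L^{-q})$.*

*Proof.* Put $\ell=(\ln L)^2$ and $\epsilon=L^{-1/3}$. We write $\simeq$, or say *negligible*, for errors smaller than any prescribed power of $L$, once the expansion of Step 3 is taken far enough. In particular $e^{-c\ell}\simeq0$.

**Step 1: a priori bounds.** The unit-flux scattering states $\psi_\nu(E)$ are orthogonal, with normalization $2\pi\delta(E-E')$ [13]. Bessel's inequality and the diamagnetic inequality give
$$\int_{\mathcal E}\sum_\nu|\psi_\nu(E,\mathbf x)|^2\,dE\le C\,e^{-H}(\mathbf x,\mathbf x)\le C' .$$
Fix a disc of radius $O(L)$ containing all the cross-sections used below. After discarding energies of measure $O(L^{-q})$, we have $\sum_\nu\|\psi_\nu\|^2\le L^{q+2}$ on this disc. From now on, $\psi$ is a scattering state with incoming amplitudes $a_n$ of total norm at most one, and outgoing amplitudes $b_n$.

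At distance at least $\ell$ from all boundaries, $\psi\simeq0$ and $\Pi\psi\simeq0$. Indeed, if $\chi$ is a cutoff on a disc of radius $\ell/2$ about such a point, then
$$\chi\psi=(H_{\rm Landau}-E)^{-1}[H,\chi]\psi ,$$
and the Landau Green function decays exponentially.

Let $F(\phi,\psi)$ be the flux of $\mathbf j=\bar\phi\,\Pi\psi+\overline{\Pi\phi}\,\psi$ through a cross-section. We have
$$\nabla\cdot\mathbf j=i\big[\bar\phi\,(H-E)\psi-\overline{(H-E)\phi}\,\psi\big].\tag{10}$$
Thus $F$ is conserved for solutions, and conserved up to negligible errors for approximate solutions. By (A) and the decay just proved, this conservation also holds separately within the $2\ell$-neighborhood of each entrance and exit.

**Step 2: an estimate in a straight strip.** Let $w$ be one of the $d_n$, or sufficiently large. Let $H_w$ be the strip Hamiltonian and $\phi_\nu$ its propagating modes, with $F(\phi_\nu,\phi_{\nu'})=\pm\delta_{\nu\nu'}$. Let $\|u\|_*$ be the $H^2$ norm with weight $e^{-\mu|s|}$, where $s$ runs along the strip.

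There is $\mu>0$, independent of $w$, such that every $u\in H^2$ of compact support that vanishes on the sides obeys
$$\|u\|_*\le C(1+w)^C\Big(\|e^{-\mu|s|}(H_w-E)u\|+\sum_\nu|F(\phi_\nu,u)|\Big).\tag{11}$$
Here $F$ is taken at $s=0$.

We prove this by the standard contour argument [14]. Any $\varepsilon_j(k,w)$ close to $E$ is separated from the other eigenvalues and has $|\partial_k\varepsilon_j|\ge c$, uniformly in $w$. For large $w$ this follows from the half-plane case, because low eigenfunctions are exponentially small at the side farther from $y=-k$.

The perturbation $h(k+i\tau)-h(k)=2i\tau(k+y)-\tau^2$ is uniformly bounded relative to $h(k)$. For small $\tau$, it moves such an eigenvalue off the real axis by at least $c|\tau|/2$. So for small $\mu$, the only poles of $(h-E)^{-1}$ in $|\mathrm{Im}\,k|\le\mu$ are the simple real ones, and it is uniformly bounded on the two boundary lines.

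Fourier integration along $\mathrm{Im}\,k=\mp\mu$ gives inverses $G_\pm$ of $H_w-E$, bounded with weight $e^{\mp\mu s}$. Split $f=(H_w-E)u$ into parts $f_\pm$ supported in $\pm s>0$. Since $u=G_+f$,
$$u-G_+f_+-G_-f_-=(G_+-G_-)f_- .$$
By the residue theorem, the right side is a combination of the $\phi_\nu$. Its coefficients are obtained by applying $F(\phi_\nu,\cdot)$. Elliptic regularity and the trace theorem cost only powers of $1+w$, and (11) follows.

**Step 3: edge waves.** Along $\Gamma_0$, or along $\gamma_n$ away from its ends, use arc length $s$ and normal distance $y$. In a local gauge, with $g=1-\kappa y$,
$$H=\big[g^{-1}(-i\partial_s+y-\kappa y^2/2)\big]^2-g^{-1}\partial_y\,g\,\partial_y .$$

Wherever the opposite boundary is within $5\ell$, it makes an angle $O(\sqrt{\ell/L})$ with our curve, since otherwise (B) would force the two to cross. It is therefore a graph $y=w(s)$, with $w'=O(\sqrt{\ell/L})$ and $w^{(m)}=O(L^{1-m})$ for $m\ge2$. Smoothly cap $w$ from above, leaving it unchanged where $w\le3\ell$ and making it $4\ell$ where the distance exceeds $5\ell$. Then $\kappa=O(\epsilon)$, and each $s$-derivative of $w$ or $\kappa$ costs a factor $\epsilon$.

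For $j\le M$, let $k_j(w)$ be the forward root of $\varepsilon_j=E$, and $u_0$ the real eigenfunction of unit flux. By (C), the velocity of this band and its distance from the other bands are bounded below along the whole curve. Use $y/w(s)$ as transverse coordinate and seek
$$\Phi_j=e^{i\int^sK}\,(u_0+u_1+\cdots),\qquad K=k_j+K_1+\cdots ,$$
counting $\kappa$ and each $s$-derivative as first order. At order $m$ the equation is
$$(h(k_j,w)-E)u_m+2K_m(k_j+y)u_0=f_m ,$$
where $f_m$ is determined by lower orders. Unit flux means $\langle u_0,2(k_j+y)u_0\rangle=1$. Hence $K_m=\langle u_0,f_m\rangle$, and there is a unique solution $u_m\perp u_0$.

The inverse of $h-E$ on the complement of $u_0$ is uniformly bounded. This remains true with weight $e^y$, because $(k_j+y)^2-E\to\infty$. By induction, $K_m$, $e^yu_m$ and their $E$-derivatives are $O(\epsilon^m\ell^{C_m})$. Each $s$-derivative gains another $\epsilon$, up to powers of $\ell$.

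Truncate the series and multiply by a cutoff $\zeta(y)$ that falls from one to zero between $\ell$ and $2\ell$. Then $(H-E)\Phi_j$ is negligible relative to $|e^{i\int K}|$, and
$$F(\Phi_j,\Phi_j)=|e^{i\int K}|^2\,[1+o(1)] .$$
By (10), the logarithmic derivative of this flux is negligible. So $|e^{i\int K}|$ stays close to one over lengths $O(L)$.

We have obtained waves that vanish on the boundaries and satisfy $(H-E)\Phi_j\simeq0$. At each cross-section they agree, up to a phase and an error $O(\epsilon\ell^C)$, with the straight-strip modes. Up to a constant factor they depend only on the local geometry. Where $w=4\ell$, the construction works for all $j\le N$.

We write $\Phi_j^n$ for the waves along $\gamma_n$, and $\Phi_j^0$ for those along $\Gamma_0$.

**Step 4: expansion on cross-sections.** We use three kinds of section:

- a section of each lead, at distance $L$ beyond the point where it becomes straight;
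- an *entrance section* and an *exit section* of length $2\ell$, normal to $\gamma_n$ at a small fixed fraction of $L$ from its ends;
- the *neck*, a shortest segment from $\gamma_n$ to $\Gamma_0$.

We claim that $\psi$ and its normal derivative agree on these sections, up to negligible errors, with the following, respectively:

- the propagating part of $\psi$ in the lead;
- a combination of $\Phi_1^n,\dots,\Phi_N^n$;
- a combination of the $\Phi^n_j$ and $\Phi^0_j$ with $j\le M$.

Consider the neck, placed at $s=0$. It is normal to both curves, so the $\Phi^n_j$ approximate the forward modes of the strip of width $d_n$, and the $\Phi^0_j$ approximate the backward modes. Their flux matrix is $\mathrm{diag}(\pm1)+o(1)$. We can therefore subtract a combination of them from $\psi$ so that the remainder has zero flux pairing with each.

Multiply the remainder by a cutoff that equals one for $|s|\le\ell$ and vanishes for $|s|\ge2\ell$. Rescale $y$ to make the width constant, and call the result $u$. The operator $H$ and the flux functionals differ from those in (11) by $O(\epsilon\ell^C)$, and these differences are absorbed into the left side. The commutator with the cutoff is polynomially bounded and carries a weight at most $e^{-\mu\ell}$. So $\|u\|_*\simeq0$, which proves the claim at the neck.

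At entrance and exit sections, apply the same argument to $\zeta\psi$ in the strip of width $4\ell$. Its backward modes are exponentially small on the support of $\zeta$, so they need not be subtracted. In a lead, apply (11) directly with $w=L$. The incoming and outgoing modes are then localized on opposite walls.

Orthonormalize $\Phi^n_1,\dots,\Phi^n_N$ with respect to $F$ at the exit section, in that order. By (10), the first $M$ remain orthonormal along $\gamma_n$, and the vector
$$c_n=\big(F(\Phi^n_j,\psi)\big)_{j\le M}$$
is independent of the section. Both statements hold up to negligible errors.

**Step 5: the antidot carries no current.** After one turn around $\Gamma_0$, the wave $\Phi^0_j$ is multiplied by $e^{i\vartheta_j}$, where $\vartheta_j$ is $\oint K\,ds$ plus a gauge phase independent of $E$. Since $\partial_EK=1/\partial_k\varepsilon_j+o(1)$,
$$cL\le\partial_E\,\mathrm{Re}\,\vartheta_j\le CL .$$
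After discarding further energies of measure $O(L^{-q})$, we have $|1-e^{i\vartheta_j}|\ge cL^{-q}$. But $F(\Phi_j^0,\psi)$ is conserved around the antidot and $\psi$ is single valued. Hence $F(\Phi_j^0,\psi)\simeq0$.

Also $F(\Phi^n_i,\Phi^0_j)\simeq0$ at the neck. To see this, slide the section along $\gamma_n$ to the exit section, where $\Phi_j^0$ vanishes.

The $\Phi^0_j$ therefore drop out of the expansion at the neck, and the current through neck $n$ is $\simeq|c_n|^2$.

**Step 6: proof of (a).** Flux conservation along the entrance of $\Gamma_n$ shows that the $N$ orthonormal amplitudes at the entrance section have squared norm $\simeq|a_n|^2$. This holds for every input. Up to negligible errors, these amplitudes are thus a unitary image of $a_n$ alone. Keeping the first $M$ gives
$$c_n\simeq U_na_n,\qquad U_nU_n^\dagger\simeq1_M .$$

The necks divide the sample into $p$ chambers, each containing one lead. Current conservation in chamber $m$ gives
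$$|b_m|^2-|a_m|^2\simeq|U_{m-1}a_{m-1}|^2-|U_ma_m|^2 .$$
Inject from lead $n$ only. Then $b_m\simeq0$ for $m\ne n,n+1$, and
$$t_n^\dagger t_n\simeq U_n^\dagger U_n .\tag{12}$$
This proves (a).

**Step 7: proof of (b).** For the same input, the flux through the exit section of $\Gamma_n$ is $\simeq|t_na_n|^2\simeq|c_n|^2$. The amplitudes with $j>M$ are therefore negligible there, and
$$\psi\simeq\sum_{j\le M}(U_na_n)_j\,\Phi_j^n .$$

Suppose the exits of $\Gamma_{n-1}$ and $\Gamma_n$ are congruent, and choose their exit sections to correspond. The rigid motion and a gauge transformation carry solutions near one exit to solutions near the other. Since the waves are locally determined, we may choose $\Phi^{n-1}_j$ to map to $\Phi^n_j$. The outgoing lead modes correspond up to a diagonal unitary matrix $\Theta$.

For $c\in\mathbb C^M$, compare the state with input $U_n^\dagger c$ in lead $n$ to the transplanted state with input $U_{n-1}^\dagger c$ in lead $n-1$. Their difference is negligible on the exit section, so it carries negligible flux into the lead. Thus
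$$t_nU_n^\dagger\simeq\Theta\,t_{n-1}U_{n-1}^\dagger .$$
With (12), this gives $P'_{n+1}\simeq\Theta P'_n\Theta^\dagger$. Principal minors are unchanged by $\Theta$, so $\pi'_{n+1}\simeq\pi'_n$. Equation (7) proves (b). ∎

### D. A junction without micro-symmetry

**Theorem 5.** *For every $\eta>0$, there is a family of four-probe junctions satisfying (A)–(D), with $V=0$, $N=2$ and $M=1$, that has the following property. On a set of energies whose measure stays bounded below as $L\to\infty$, Eq. (2) and $|R_H|=h/e^2$ hold to within any power of $1/L$, but*
$$T_{12,11}\ge1-\eta,\qquad T_{21,21}\le\eta .$$

The micro-symmetry (1) would make these two probabilities equal.

*Proof.* Take a cross of four leads of width $L$, with its corners rounded on the scale $L$. Insert a central disc leaving gaps that carry one mode, for $\mathcal E$ a short interval about some $E_0\in(3,5)$. Keep all entrances and exits straight, together with the adjoining ends of the $\gamma_n$, except for $m$ equal bumps on the exit into probe 1.

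*One bump.* Consider the half-plane with boundary $y=\sigma\xi(s)$, where $\xi\ge0$ is smooth and compactly supported and $\sigma$ is small. Let $\phi_j=e^{ik_js}\varphi_j(y)$ be the two unit-flux modes of the flat half-plane.

A compactly supported change of coordinates flattens the bump. It changes the Hamiltonian to $H_\infty+\sigma B$, where $B$ is a second-order operator with bounded, compactly supported coefficients. The operator $G_+$ of Step 2 also exists for $w=\infty$, and maps compactly supported $L^2$ functions boundedly into $H^2_{\rm loc}$. A Neumann series therefore solves $f=-\sigma B(\phi_j+G_+f)$.

The function $\Psi_j=\phi_j+G_+f$ is an exact solution, equal to $\phi_j+O(\sigma)$ locally in $H^2$. It approaches $\phi_j$ exponentially upstream and $\sum_iv_{ij}\phi_i$ downstream. The matrix $v$ is unitary by (10). Applying (10) to $\phi_2$ and $\Psi_1$, with $\partial_\perp$ the inward normal derivative, gives
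$$v_{21}=-i\int_{\rm wall}\bar\phi_2\,\partial_\perp\Psi_1=-i\sigma\,\varphi_1'(0)\varphi_2'(0)\int\xi(s)\,e^{i(k_1-k_2)s}\,ds+O(\sigma^2).$$
For a narrow $\xi\not\equiv0$, the leading term is nonzero. Write $|v_{21}|=\sin\beta$. By fixing $\sigma$ small, shrinking $\mathcal E$, and choosing $m$, we can make $m\beta$ as close to $\pi/2$ as we wish throughout $\mathcal E$. All these choices are independent of $L$.

*Many bumps.* Space the bumps by $\rho\ge10\ell$, where $\rho=O(\ell)$. Step 4 applies between them. Conservation of $F(\Psi_j,\psi)$ shows that each bump multiplies the edge amplitudes by $v$, up to negligible errors. Up to diagonal phases, the exit thus acts as
$$\mathcal V=\big[\mathrm{diag}(e^{ik_1\rho},e^{ik_2\rho})\,v\big]^m .$$

The relative phase of the diagonal entries in the bracket is $(k_1-k_2)\rho$ plus a constant. When it vanishes modulo $2\pi$, we have $|\mathcal V_{21}|=|\sin m\beta|$. Hence $|\mathcal V_{21}|^2\ge1-\eta/2$ whenever this phase lies in a certain fixed neighborhood of zero.

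Let $\rho$ range over an interval of fixed, sufficiently large length. For each $E$, a fixed fraction of the spacings satisfies the phase condition. By Fubini's theorem, some spacing satisfies it for a fixed fraction of $\mathcal E$. Use that spacing, and remove the exceptional energies of Theorem 4.

Straight entrances and exits do not mix channels. So, up to phases,
$$t_1\simeq\mathrm{diag}(1,0),\qquad t_4\simeq\mathcal V\,\mathrm{diag}(1,0).$$
The first relation gives $T_{21,21}\simeq0$, and shows that the first column of $r_1$ is negligible. Since $r_1r_1^\dagger\simeq1-t_4t_4^\dagger$,
$$T_{12,11}\simeq1-|\mathcal V_{11}|^2=|\mathcal V_{21}|^2 .$$
Equation (2) and the plateau follow from Theorem 4(a). ∎

## IV. Summary

The crossover behavior reported in Refs. [2,3] has two separate causes. A small leak forces an integer transmission, the Hall plateau, and the factorizations (5) and (6). The micro-symmetry requires, in addition, that neighboring exits distribute electrons over channels in the same way.

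Four-fold symmetry guarantees this, with an optimal error of order $\sqrt\lambda$. In large junctions with smooth constrictions, congruent exits are enough, whatever the entrances and the shape and position of the antidot. With unequal exits, the relations can fail almost completely. For more than two channels they become equalities between complementary many-electron probabilities, and no linear single-electron analogue exists.

Theorem 4 is asymptotic and excludes a small set of resonant energies. It does not cover the sharp-cornered dots of Ref. [3], whose probes are about five magnetic lengths wide. For those dots the leak must be taken as an input. Theorem 1 then bounds the error for the centered antidots, and Theorem 2 gives the criterion for the displaced ones.
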